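# A short proof of Serrin's theorem for Bernstein functions of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Jarohs proved that Serrin's overdetermined problem for $\Psi(-\Delta)$ is solvable only in balls. We give a short proof from one pointwise inequality and one barrier. The barrier is lifted from dimension one by the heat equation, so no regularity theory or potential theory in $\mathbb R^d$ is needed. The scaling hypotheses on $\Psi$ turn out to be unnecessary. The same argument covers exterior and annular domains.

## 1. The theorem

Let $d\ge2$. Let $m$ be a measure on $(0,\infty)$ with infinite total mass and $\int\min(t,1)\,m(dt)<\infty$, and put $\Psi(\lambda)=\int(1-e^{-\lambda t})\,m(dt)$. The operator $L=\Psi(-\Delta)$ is
$$
L\varphi(x)=\int_0^\infty(\varphi-e^{t\Delta}\varphi)(x)\,m(dt)
=\mathrm{p.v.}\!\int_{\mathbb R^d}(\varphi(x)-\varphi(y))\,j(x-y)\,dy, \tag{1}
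$$
where $j(x)=J(|x|^2)$ and $J(s)=\int(4\pi t)^{-d/2}e^{-s/4t}\,m(dt)$. Thus $J$ is convex, $J'<0$, and $\int j=\infty$.

Write $L_1$ for the same operator in dimension one, and $X$ for the Lévy process on $\mathbb R$ generated by $-L_1$. Let $V$ be the renewal function of its ascending ladder-height process. It is continuous and nondecreasing, zero on $(-\infty,0]$, and positive on $(0,\infty)$.

**Theorem 1.** Let $D\subset\mathbb R^d$ be a bounded open set with $C^2$ boundary, not necessarily connected, and let $\delta(x)=\operatorname{dist}(x,D^c)$. Let $f$ be locally Lipschitz. Suppose that $u\in C(\mathbb R^d)$ is a nonnegative, nontrivial viscosity solution of
$$
Lu=f(u)\ \text{ in }D,\qquad u=0\ \text{ in }D^c .
$$
Suppose that $\psi=u/V(\delta)$ satisfies the following, for one constant $c$, at every $p\in\partial D$ with inner unit normal $\nu$:

* **(N1)** $\psi(p+t\nu)\to c$ as $t\downarrow0$;
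* **(N2)** for each $\xi\perp\nu$, the derivative $\partial_\xi\psi(p+t\nu)$ exists for small $t>0$ and tends to $0$ as $t\downarrow0$.

Then $D$ is a ball, and $u$ is positive, radial and strictly radially decreasing in $D$.

Both conditions hold if $\psi$ is $C^1$ up to the boundary near $\partial D$ and constant on $\partial D$. The value $c=0$ is allowed.

### Previous results

Serrin [12] proved the theorem for the Laplacian by moving planes. Fall and Jarohs [9] treated the fractional Laplacian, and Soave and Valdinoci [13] extended this to exterior and annular sets.

For general $\Psi$ the result is due to Biswas and Jarohs [2, Theorems 2.1 and 2.2]. They assume that $\psi\in C^2(\overline D)$ is constant on $\partial D$. They also assume that $J(r^2)\le CJ((r+1)^2)$ for $r\ge1$, and that
$$
C^{-1}(R/r)^{a_1}\le\Psi(R)/\Psi(r)\le C(R/r)^{a_2}\qquad(1\le r\le R)
$$
with $0<a_1\le a_2<1$. This scaling forces $\Psi$ to be unbounded and without drift, so Theorem 1 contains their result.

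Their proof uses a small-volume maximum principle, a strong maximum principle, a Hopf lemma, a separate corner lemma, and a second-order expansion at the corner. These rest on an Aleksandrov–Bakelman–Pucci estimate, the boundary regularity theory of [11], and a bound on $V'$.

There are two recent improvements for the fractional Laplacian. Dipierro, Poggesi, Thompson and Valdinoci [7, 8] obtain the Hopf and corner estimates together, from a barrier $h$ with $(-\Delta)^sh\le Cx_1$. Their construction uses explicit formulas for $(r^2-|x|^2)_+^s$, which are not available for general $\Psi$. Baratta [1] observed that smoothness of $\psi$ can be replaced by a tangential cancellation condition, of which (N2) is a variant. We do not claim that such a condition can be dropped.

### What is new

We keep the method of moving planes and replace its supporting theory.

1. **One inequality** (Lemma 2) replaces all the maximum principles. Evaluating the operator at a minimum of an odd function is the idea of the direct method of Chen, Li and Li [6]; see also [5].
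2. **One barrier**, valid for every $\Psi$, gives both the Hopf and the corner estimate, in the weighted form of [7, 8]. The main new point is Lemma 3: the classical Liouville factor $|x|^{-(d-1)/2}$ reduces $L$ to $L_1$ up to a bounded error.
3. **One derivative** at points of the normal line replaces the corner expansion and the bound on $V'$.

## 2. Two standard facts

For bounded continuous $w$ and continuous $F$, the viscosity inequality $Lw\ge F$ in an open set means the following. At each point $x$ of the set, $L\varphi(x)\ge F(x)$ for every bounded continuous $\varphi\le w$ that is $C^2$ near $x$ and has $\varphi(x)=w(x)$. The equation $Lw=F$ means that also $L(-w)\ge-F$.

We quote only two results.

**(F1) Linearity** [4, Lemma 5.8]. If $Lw_1=F_1$ and $Lw_2=F_2$ in an open set, with $w_i$ bounded and continuous and $F_i$ continuous, then $L(w_1-w_2)=F_1-F_2$ there.

**(F2) Exit from an interval** [10, Proposition 3.5]; see also [3, §2.2]. Let $I\subset\mathbb R$ be a bounded open interval and $\tau=\inf\{t\ge0:X_t\notin I\}$. Then $g(s)=\mathbb E_s\tau$ is bounded, and $g(s)\ge aV(\operatorname{dist}(s,I^c))$ for some $a>0$. This holds for every symmetric Lévy process on $\mathbb R$ with unbounded exponent.

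Put $H=\{x_1>0\}$ and $x^*=(-x_1,x_2,\dots,x_d)$. We call a function $w$ on $\mathbb R^d$ *odd* if it is bounded and continuous and $w(x^*)=-w(x)$.

## 3. The inequality at a minimum

**Lemma 2.** Let $v\not\equiv0$ be odd with $v\ge0$ in $H$, and let $M,R>0$. There is $\eta>0$ with the following property. Suppose that $w$ is odd, $\|w-v\|_\infty\le\eta$, and $w$ attains its infimum over $H$ at a point $x\in H$ with $|x|\le R$. If $Lw\ge F$ near $x$, then
$$
F(x)\le Mw(x)-\eta x_1 .
$$

*Proof.* Put $\mu=-w(x)$. Since $w=0$ on $\partial H$ and $w\ge-\eta$ in $H$, we have $0\le\mu\le\eta$.

Use the test function $w-\zeta\cdot(w+\mu)$, where $\zeta$ is a cutoff supported in $H$ and equal to $1$ near $x$, and shrink its support to $x$. Monotone convergence and oddness give
$$
F(x)\le\int_{\mathbb R^d}(w(x)-w(y))\,j(x-y)\,dy
=-\int_H(w(y)+\mu)\,k(x,y)\,dy-\mu\,\kappa(x_1), \tag{2}
$$
where
$$
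k(x,y)=j(x-y)-j(x-y^*),\qquad \kappa(s)=2\int_{\{y_1>s\}}j(y)\,dy .
$$
Since $|x-y^*|^2-|x-y|^2=4x_1y_1$ and $J$ is convex,
$$
k(x,y)\ge4x_1y_1\,\big|J'(|x-y^*|^2)\big|>0\qquad(y\in H).
$$

Fix a closed ball $K\subset H$ and $a>0$ with $v\ge2a$ on $K$. If $\eta\le a$, then $w+\mu$ is nonnegative on $H$ and at least $a$ on $K$. So the last integral in (2) is at least $2bx_1$, with $b>0$ independent of $w$ and $x$.

Since $\int j=\infty$, there is $s>0$ with $\kappa(s)\ge M$. Take $\eta=\min(a,b,bs/M)$. If $x_1\le s$, then $M\mu\le\mu\kappa(x_1)$. If $x_1>s$, then $M\mu\le bx_1$. In both cases (2) gives $F(x)\le-M\mu-bx_1$. ∎

## 4. The barrier

Fix a ball $B=B_r(z)$ with either $z_1\ge2r$ or $z_1=0$, and write $\rho=|x-z|$. Put $\theta=1$ in the first case and $\theta=x_1/\rho$ in the second. Choose $0\le\chi\in C_c^\infty((0,2r))$ with $\chi=1$ on $[r/8,3r/2]$, and set
$$
\omega(x)=\chi(\rho)\,\rho^{-(d-1)/2}\,\theta\qquad(x\in H).
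$$
In both cases the odd extension of $\omega$ is smooth and compactly supported. Hence $0\le\omega\le Cx_1$ and $|\Delta\omega|\le Cx_1$ in $H$.

For $\varphi\in C^\infty(\mathbb R)$, let $T\varphi\in C_c^\infty(\mathbb R^d)$ be the odd function equal to $\omega\,\varphi(\rho)$ in $H$. In this section the constants $C$ do not depend on $\varphi$.

**Lemma 3.** If $\varphi$ is smooth and supported in $[r/4,r]$, then
$$
|LT\varphi-TL_1\varphi|\le C\|\varphi\|_\infty\,x_1\quad\text{in }H .
$$

*Proof.* For odd $w$ put $[w]=\sup_H|w|/x_1$. On odd functions the heat semigroup acts through the kernel $p_t(x-y)-p_t(x-y^*)$ on $H\times H$, where $p_t$ is the Gaussian. This kernel is positive and preserves the function $x_1$. Therefore $[e^{t\Delta}w]\le[w]$.

Assume $\|\varphi\|_\infty=1$. Let $\varphi_t$ solve the one-dimensional heat equation with initial value $\varphi$, and put $U_t=T\varphi_t$. Since $\theta$ is constant along rays from $z$, in $H$ we have
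$$
\begin{aligned}
(\Delta-\partial_t)U_t
&=\varphi_t(\rho)\,\Delta\omega+\varphi_t'(\rho)\Big(2\partial_\rho\omega+\frac{d-1}{\rho}\,\omega\Big)\\
&=\varphi_t(\rho)\,\Delta\omega+2\varphi_t'(\rho)\,\chi'(\rho)\,\rho^{-(d-1)/2}\,\theta .
\end{aligned}
$$
Here $|\varphi_t|\le1$. The supports of $\chi'$ and $\varphi$ are at least $r/8$ apart, and the one-dimensional Gaussian satisfies $|p_t'(s)|\le Cs^{-2}$ for all $t>0$. So $|\varphi_t'\chi'|\le C$. It follows that $[(\Delta-\partial_t)U_t]\le C$ and $[U_t]\le C$, uniformly in $t$.

Duhamel's formula for $t\le1$, and the triangle inequality for $t\ge1$, now give
$$
[U_t-e^{t\Delta}U_0]\le C\min(t,1).
$$
By (1), $LT\varphi-TL_1\varphi=\int(U_t-e^{t\Delta}U_0)\,m(dt)$. The lemma follows because $\int\min(t,1)\,m(dt)<\infty$. ∎

**Lemma 4 (Hopf and corner estimate).** Let $v\not\equiv0$ be odd, with $v\ge0$ in $H$ and $Lv\ge-Mv$ in $B\cap H$ for some $M>0$. Then there is $\gamma>0$ such that
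$$
v(x)\ge\gamma\,x_1\,V(r-|x-z|)\qquad\text{for }x\in H,\ \ 3r/4\le|x-z|<r .
$$

*Proof.* Let $g$ be as in (F2), with $I=(r/2,r)$. The Markov property gives $g(s)-\mathbb E_sg(X_t)\le t$ for all $s\in\mathbb R$ and $t>0$.

For $0<\sigma<r/4$, let $\varphi$ be the average of the translates $g(\cdot+y)$ against a smooth probability density supported in $0<y<\sigma$. Then $\varphi$ is smooth, is supported in $[r/4,r]$, and satisfies the same inequality as $g$. Dividing that inequality by $t$ and letting $t\downarrow0$ gives $L_1\varphi\le1$. Also
$$
0\le\varphi\le\|g\|_\infty,\qquad \varphi(s)\ge aV(r-s-\sigma)\quad\text{for }s\ge3r/4 .
$$
The function $h=T\varphi$ vanishes in $H\setminus B$. By Lemma 3,
$$
\|h\|_\infty\le C,\qquad Lh+Mh\le Cx_1\ \text{ in }H,
$$
with $C$ independent of $\sigma$.

Take $\eta$ from Lemma 2 with $R=|z|+r$. Put $\varepsilon=\eta/(2C)$ and $w=v-\varepsilon h$. Then $Lw\ge F:=-Mv-\varepsilon Lh$ in $B\cap H$. If $w$ were negative somewhere in $H$, it would attain its infimum over $H$ at some $x\in B\cap H$. At that point
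$$
F(x)=-Mw(x)-\varepsilon(Lh+Mh)(x)>Mw(x)-\eta x_1,
$$
contrary to Lemma 2. Hence $v\ge\varepsilon\omega\varphi(\rho)$ in $H$.

Let $\sigma\downarrow0$, and note that $\omega/x_1$ has a positive lower bound on $H\cap\{3r/4\le\rho<r\}$. ∎

## 5. Proof of Theorem 1

Choose any direction as $e_1$. Put
$$
H_\lambda=\{x_1>\lambda\},\qquad x^\lambda=(2\lambda-x_1,x_2,\dots,x_d),\qquad v_\lambda(x)=u(x)-u(x^\lambda).
$$
Let $M>0$ be a Lipschitz constant for $f$ on the range of $u$. By (F1),
$$
Lv_\lambda=f(u(x))-f(u(x^\lambda))\ge-M|v_\lambda|\qquad\text{wherever }x,x^\lambda\in D. \tag{3}
$$
Call $\lambda$ *good* if

* **(a)** $v_\lambda\ge0$ in $H_\lambda$, and
* **(b)** $x\in H_\lambda$ and $x^\lambda\in D$ imply $x\in D$.

All sufficiently negative $\lambda$ are good, and large $\lambda$ are not. The good set is closed, because $u$ is continuous and $D$ is open. So there is a largest $\lambda_0$ such that every $\lambda\le\lambda_0$ is good. Translate so that $\lambda_0=0$.

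We claim that $v:=v_0$ vanishes identically. In Steps 1 and 2, suppose that it does not.

**Step 1: a contact point.** For small $\lambda>0$, (b) implies (a). Indeed, if (a) fails, then $v_\lambda$ has a negative minimum over $H_\lambda$ at some $x$. Then $u(x^\lambda)>0$, so $x^\lambda\in D$, and $x\in D$ by (b). The odd function $w=v_\lambda(\cdot+\lambda e_1)$ tends uniformly to $v$ as $\lambda\to0$. By (3), Lemma 2 applies at $x-\lambda e_1$ with $F=-M|w|$. But $F=Mw$ at that point, a contradiction.

So (b) fails along a sequence $\lambda_n\downarrow0$: there are $y_n\in H_{\lambda_n}\setminus D$ with $y_n^{\lambda_n}\in D$. Along a subsequence $y_n\to p$, where $p_1\ge0$, $p\notin D$ and $p^*\in\overline D$.

*Case I: $p_1>0$.* By (b) for $\lambda=0$, we have $p^*\notin D$, so $p^*\in\partial D$. Let $B=B_r(z)$ be the mirror image of an interior tangent ball of $D$ at $p^*$, small enough that $z_1\ge2r$. By (b), $B\subset D$.

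*Case II: $p_1=0$.* Then $p\in\partial D$. Near $p$ write $D=\{q>0\}$, where $q\in C^1$ and $\nabla q(p)=\nu$ is the inner unit normal. Since $q(y_n)\le0<q(y_n^{\lambda_n})$, the mean value theorem gives $\nu_1\le0$. If $\nu_1<0$, then $p-te_1\in D$ and $p+te_1\notin D$ for small $t>0$, contrary to (b). So $\nu_1=0$, and an interior tangent ball $B=B_r(z)$ at $p$ has $z_1=0$.

In both cases $B\cup B^*\subset D$, $p\in\partial B$, and $p,p^*\in\partial D$. By (3), Lemma 4 applies to $v$ and $B$.

**Step 2: the contradiction.** The inner normal at $p$ is $\nu=(z-p)/r$. For $0<t<r/4$ put $x^{(t)}=p+t\nu$. Both $x^{(t)}$ and its mirror image are at distance $t$ from $D^c$.

In Case I, Lemma 4 gives
$$
V(t)\big(\psi(x^{(t)})-\psi(x^{(t)*})\big)=v(x^{(t)})\ge\gamma rV(t).
$$
This contradicts (N1) at $p$ and $p^*$.

In Case II, note that $r-|x-z|\le\delta(x)\le|x-p|$. At $x^{(t)}$ both bounds equal $t$ and have gradient $\nu$. Hence $\partial_1\delta(x^{(t)})=\nu_1=0$. The monotone function $V$ is differentiable at almost every $t$, and for small such $t$,
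$$
2V(t)\,\partial_1\psi(x^{(t)})=2\,\partial_1u(x^{(t)})=\lim_{s\downarrow0}\frac{v(x^{(t)}+se_1)}{s}\ge\gamma V(t)
$$
by Lemma 4. This contradicts (N2), since $e_1\perp\nu$. The claim is proved.

**Step 3: conclusion.** In every direction, $u$ is symmetric about the stopping plane. All these planes contain the centre of mass of $u$, which we now take as the origin. Thus $u$ is radial, and in every direction all $\lambda\le0$ are good.

Let $e$ be a unit vector and $0\le s<t$. Take $e_1=-e$ and $\lambda=-(s+t)/2$. Then $u(se)-u(te)=v_\lambda(se)\ge0$, so $u$ is radially nonincreasing. Moreover $v_\lambda\not\equiv0$, because this plane misses the centre of mass.

If $se,te\in D$ and $v_\lambda(se)=0$, then (3) contradicts Lemma 2 applied with $w=v=v_\lambda(\cdot+\lambda e_1)$. So $u(se)>u(te)\ge0$ whenever $se,te\in D$. Since $D$ is open, $u>0$ in $D$. Hence $D=\{u>0\}$ is a ball, in which $u$ is strictly decreasing. ∎

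**The torsion problem** [2, Theorem 2.1]. For $f\equiv1$ no sign assumption is needed. Testing with a constant shows that $u$ cannot attain its global minimum in $D$, so $u>0$ there and Theorem 1 applies. If $\tilde u$ is another solution in $D$, the same test gives $(1+\varepsilon)\tilde u-u\ge0$ for all $\varepsilon>0$. Exchanging the two solutions gives uniqueness, so $u$ is the torsion function of the ball.

## 6. Exterior and annular domains

The same proof gives the remaining overdetermined theorems [2, Theorems 2.3, 2.4 and 2.6]. Near the inner boundary we read their regularity hypothesis as a condition on $u-A$, in agreement with their trace condition.

**Theorem 5.** Let $D$ be as in Theorem 1, or let $D=\mathbb R^d$. Let $G\subset D$ be the closure of a nonempty bounded open set with $C^2$ boundary. Put $\Omega=D\setminus G$ and $\delta=\operatorname{dist}(\cdot,\Omega^c)$. Let $A>0$, and let $f$ be Lipschitz on $[0,A]$. If $D=\mathbb R^d$, assume also that $f$ is nonincreasing on $[0,\alpha]$ for some $\alpha>0$.

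Let $u:\mathbb R^d\to[0,A]$ be continuous, tend to $0$ at infinity, and satisfy
$$
Lu=f(u)\ \text{ in }\Omega,\qquad u=A\ \text{ in }G,\qquad u=0\ \text{ in }D^c .
$$
With normals pointing into $\Omega$, assume (N1) and (N2) for $u/V(\delta)$ on $\partial D$. Assume them also for $(u-A)/V(\delta)$ on the boundary of each component of $G$, with a constant that may depend on the component.

Then $G$ is a ball, $D$ is a concentric ball or $\mathbb R^d$, and $u$ is radial and strictly decreasing in $\Omega$.

*Proof.* Now (3) holds wherever $x,x^\lambda\in\Omega$. Add to the definition of a good $\lambda$ the condition (b′), which is (b) for the interior of $G$. By taking closures, it implies (b) for $G$.

Suppose that (b) and (b′) hold, and that $v_\lambda$ has a negative minimum over $H_\lambda$ at $x$. From $u(x)<u(x^\lambda)$ we get $x\notin G$ and $x^\lambda\in D$, so $x,x^\lambda\in\Omega$. By (2), $f(u(x))<f(u(x^\lambda))$. If $D=\mathbb R^d$, this forces $u(x^\lambda)>\alpha$. In all cases, therefore, $x^\lambda$ lies in a fixed bounded set. This shows that all sufficiently negative $\lambda$ are good, and it supplies the bound $R$ needed in Step 1.

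If $v\not\equiv0$, then (b) or (b′) fails along a sequence $\lambda_n\downarrow0$. For (b), argue as before, with balls small enough to miss $G$.

For (b′), Step 1 gives $p,p^*\in\partial G$, and either $p_1>0$, or $p_1=0$ and the normal at $p$ is orthogonal to $e_1$. Take for $B$ a small *exterior* tangent ball of $G$ at $p$. Then $B\cup B^*\subset\Omega$, by (b′) in the first case and by symmetry in the second. Since all $\lambda\le0$ are good, the segment $[p^*,p]$ lies in $G$. So the constants in (N1) at $p$ and $p^*$ agree, and Step 2 applied to $u-A$ gives a contradiction.

Finally, run Step 3 with the centre of mass of $(u-A/2)^+$. It shows that $u$ is radial and nonincreasing, and strictly decreasing along radial segments in $\Omega$. Hence $u>0$ in $\Omega$, so $D=\{u>0\}$. The set $\{u=A\}\supset G$ is a closed ball of positive radius. By strict monotonicity it cannot meet the open set $\Omega$, so it equals $G$. ∎
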